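\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tb}{|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{CLT for $L^p$ moduli of continuity of Gaussian processes: a necessary and sufficient condition and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any mean zero Gaussian process with stationary increments that is continuous in $L^2$. Let $\rho_h$ be the correlation function of its increments of length $h$, and let $Z_h$ be $\int_a^b|G(x+h)-G(x)|^p\,dx$, standardized to have mean zero and variance one. For every $p\ge1$
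\[
d_{TV}(Z_h,N(0,1))\approx\kappa_h:=
\frac{\int_{[a,b]^3}\rho_h(x-y)\rho_h(y-z)\rho_h(z-x)\,dx\,dy\,dz}
{\big(\int_{[a,b]^2}\rho_h^2(x-y)\,dx\,dy\big)^{3/2}},
\]
with constants that depend only on $p$. When $|\cdot|^p$ is replaced by a symmetric square integrable function of Hermite rank $q$, the law of large numbers and the CLT both hold if and only if $\kappa_h\to0$, for $q=2$, and if and only if $\|\rho_h\|_2=o(\|\rho_h\|_q)$, for $q\ge4$.

The order of $\kappa_h$ is expressed in terms of the spectral measure of $G$ and computed in several cases.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $G=\{G(x),x\in R^1\}$ be a measurable mean zero Gaussian process with stationary increments, and write $\sigma^2(x-y)=E(G(x)-G(y))^2$. We assume only that $\sigma^2$ is continuous and does not vanish identically. Then $\sigma(h)>0$ for all small $h>0$, and $(G(x+h)-G(x))/\sigma(h)$ is a stationary process with correlation function
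\[
\rho_h(s)=\frac{\sigma^2(s+h)+\sigma^2(s-h)-2\sigma^2(s)}{2\sigma^2(h)}.
\]
Let $\eta$ be $N(0,1)$, with law $\mu$, and let $\{H_m\}$ be the Hermite polynomials, orthonormal in $L^2(d\mu)$. For $a<b$ and $f=\sum_ma_mH_m\in L^2(d\mu)$ put
\[
I(f,h)=\int_a^bf\Big(\frac{G(x+h)-G(x)}{\sigma(h)}\Big)dx,\qquad
Z_h(f)=\frac{I(f,h)-(b-a)Ef(\eta)}{\sqrt{\Var I(f,h)}}.
\]
When $f$ is symmetric and not constant, $k_0$ denotes the smallest $k\ge1$ with $a_{2k}\ne0$.

Marcus and Rosen \cite[Theorems 1.1 and 1.2]{MR} prove that, for symmetric $f$,
\begin{equation}\label{clt}
\lim_{h\downarrow0}Z_h(f)\stackrel{law}{=}N(0,1)
\end{equation}
when $\sigma^2$ is concave, and when $\sigma^2(h)=h^r$ with $r\le2-1/(2k_0)$. In these cases one also has the law of large numbers in the form
\begin{equation}\label{lln}
\lim_{h\downarrow0}\Var I(f,h)=0.
\end{equation}
Our first theorem identifies all the processes for which this happens. Set
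\begin{gather}
\|\rho_h\|_j=\Big(\int_a^b\!\!\int_a^b|\rho_h(x-y)|^j\,dx\,dy\Big)^{1/j},\nonumber\\
\kappa_h=\frac1{\|\rho_h\|_2^3}\int_{[a,b]^3}\rho_h(x-y)\rho_h(y-z)\rho_h(z-x)\,dx\,dy\,dz.\label{kappa}
\end{gather}

\begin{theorem}\label{th-iff}
Let $f\in L^2(d\mu)$ be symmetric and not constant. Then \eqref{clt} and \eqref{lln} both hold if and only if, as $h\downarrow0$,
\begin{align}
\kappa_h&\to0&&\text{when }k_0=1,\label{c1}\\
\|\rho_h\|_2&=o(\|\rho_h\|_{2k_0})&&\text{when }k_0\ge2.\label{c2}
\end{align}
If $f$ is bounded below or bounded above, \eqref{clt} implies \eqref{lln}, so that the condition is necessary and sufficient for \eqref{clt} alone.
\end{theorem}

For general $f$ one cannot omit \eqref{lln}. If $G(x)=x\eta$ and $f(x)=\Phi^{-1}(2\Phi(|x|)-1)$, where $\Phi$ is the distribution function of $\eta$, then $k_0=1$ and $\kappa_h=1$, but $Z_h(f)$ is exactly $N(0,1)$.

The second theorem shows that $\kappa_h$ also measures the error in \eqref{clt}. We write $d_{TV}$ for the total variation distance between laws, and $u\approx v$ when $u/v$ lies between two positive constants.

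\begin{theorem}\label{th-rate}
Let $f$ be locally absolutely continuous, with $f,f'\in L^4(d\mu)$, $a_1=0$ and $a_2\ne0$. Then
\begin{equation}\label{upper}
d_{TV}(Z_h(f),\eta)\le C\kappa_h.
\end{equation}
If, in addition, $f$ is convex, then
\begin{equation}\label{two}
d_{TV}(Z_h(f),\eta)\approx EZ_h^3(f)\approx\kappa_h.
\end{equation}
These relations hold for all $G$, $a$, $b$ and all $h$ with $\sigma(h)>0$. The constants depend only on $f$.
\end{theorem}

For $f=|\cdot|^p$ we have $a_2=pE|\eta|^p/\sqrt2>0$. This gives the following result for the $L^p$ moduli of continuity.

\begin{corollary}\label{cor-p}
Let $f=|\cdot|^p$. For every $p>0$, \eqref{clt} holds if and only if $\kappa_h\to0$. For every $p\ge1$, $d_{TV}(Z_h(f),\eta)\approx\kappa_h$.
\end{corollary}

Applying Theorem \ref{th-iff} to $H_2$ and $H_4$, and using H\"older's inequality for $k_0>2$, we obtain the exact range of validity of the conclusion of \cite[Theorem 1.1]{MR}.

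\begin{corollary}\label{cor-all}
The limit \eqref{clt} holds for every nonconstant symmetric $f\in L^2(d\mu)$ if and only if $\kappa_h\to0$ and $\|\rho_h\|_2=o(\|\rho_h\|_4)$.
\end{corollary}

To use these results one needs the order of $\kappa_h$. Let $\nu_h$ be the spectral measure of $\rho_h$ and let $p_n=\nu_h([n,n+1))$. We show in Lemma \ref{lem-spec} that
\begin{equation}\label{spec}
\kappa_h\approx\sum_np_n^3\Big/\Big(\sum_np_n^2\Big)^{3/2},
\end{equation}
with constants depending only on $b-a$. In particular, \eqref{c1} says that $\max_np_n^2=o(\sum_np_n^2)$. Table 1 lists some examples.

\begin{center}
{\bf Table 1}

\medskip
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cc|c}
&$\sigma^2(h)$&$\kappa_h$ as $h\downarrow0$\\ \hline
1)&concave near zero&$O(h^{1/2})$\\ \hline
2)&$h^r$, $0<r<4/3$&$\approx h^{1/2}$\\ \hline
3)&$h^{4/3}$&$\approx h^{1/2}\log1/h$\\ \hline
4)&$h^r$, $4/3<r<3/2$&$\approx h^{9/2-3r}$\\ \hline
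5)&$h^{3/2}$&$\approx(\log1/h)^{-3/2}$\\ \hline
6)&$h^r$, $3/2<r\le2$&$\approx1$\\ \hline
7)&$\sum_{j\ge1}4^{-j}(1-\cos2^jh)$&$\approx(\log1/h)^{-1/2}$\\ \hline
8)&$h+\sum_{j\ge1}2^{-3j/2}(1-\cos2^jh)$&$\approx1$
\end{tabular}
\end{center}

The last two entries show that the size of $\sigma^2$ at zero does not decide the question. In 7), $\sigma^2(h)\approx h^2\log1/h$ and yet the $L^p$ moduli satisfy the CLT. In 8), $\sigma^2(h)=h+O(h^{3/2})$ and they do not. These examples also show that neither condition in Corollary \ref{cor-all} implies the other; see Remark \ref{rem-ex}.

\medskip
The conditions for \eqref{clt} in \cite[Theorem 1.3]{MR} and in Sodin and Tsirelson \cite{ST} are sufficient conditions on integrals of powers of $|\rho_h|$. For a fixed stationary process on a growing domain, the basic sufficient condition is that of Breuer and Major \cite{BM}. Maini and Nourdin \cite{MN} give a sufficient spectral condition for isotropic fields, together with a reduction to the leading chaos under an integrability assumption. Chambers and Slud \cite{CS} give necessary conditions for a more restrictive form of the CLT. For a single Hermite polynomial, the theorem of Nualart and Peccati \cite{NuP} characterizes the CLT through contractions. Theorem \ref{th-iff} evaluates that criterion and shows that the other terms of $f$ can neither destroy the CLT nor restore it.

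Rates have mostly been studied for standardized sums $Z_n$ of $f(X_1),\ldots,f(X_n)$, where $X$ is a stationary Gaussian sequence with correlation $\rho\in\ell^2$. Theorem \ref{th-rate} holds for these sums too (Remark \ref{rem-sum}), and implies
\begin{equation}\label{young}
d_{TV}(Z_n,\eta)\le Cn^{-1/2}\Big(\sum_{|k|<n}|\rho(k)|^{3/2}\Big)^2.
\end{equation}
Two-sided estimates are known when $f$ is a Hermite polynomial \cite{BBNP,NP,NV}. Nualart and Zhou \cite{NZ} prove \eqref{young} when $f$ has six derivatives in $L^8(d\mu)$; see also \cite{KN}. Under the hypotheses of \eqref{upper}, which admit $|x|^p$ for all $p\ge1$, the best earlier bound we know is that of Nourdin, Nualart and Peccati \cite{NNP},
\[
Cn^{-1/2}\Big(\sum_{|k|\le n}|\rho(k)|\Big)^{1/2}+Cn^{-1/2}\Big(\sum_{|k|\le n}|\rho(k)|^{4/3}\Big)^{3/2}.
\]
For power variations of fractional Brownian motion with index $1/2<H<3/4$ this is of order $n^{H-1}+n^{4H-3}$. By Theorem \ref{th-rate} the true order, for all $p\ge1$, is $n^{-1/2}$ when $H<2/3$ and $n^{6H-9/2}$ when $H>2/3$.

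A version of Theorem \ref{th-iff} for nonsymmetric $f$ is given in Theorem \ref{th-gen}. We obtain no criterion for odd $f$, and no rate when $k_0\ge2$ or when $f'\notin L^4(d\mu)$.

\medskip
Theorem \ref{th-iff} is proved in Section \ref{sec-iff}. The upper bound in Theorem \ref{th-rate} is proved in Section \ref{sec-up} and the lower bound in Section \ref{sec-convex}. Section \ref{sec-table} contains the proof of \eqref{spec} and the computations for Table 1.

\section{Proof of Theorem \ref{th-iff}}\label{sec-iff}

An affine change of the time variable does not affect $Z_h(f)$, $\kappa_h$ or \eqref{c2}. Until Section \ref{sec-table} we therefore take $[a,b]=[0,1]$, and integrals in $x$ and $y$ without limits are over $[0,1]$. We usually suppress $h$. Write the normalized increments as $X_x=W(e_x)$, where $W$ is an isonormal process on a Hilbert space $\HH$ and $\la e_x,e_y\ra=\rho(x-y)$. Let
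\[
s_j(x)=\int\rho^j(x-y)\,dy,\qquad V_j=\int s_j(x)\,dx,\qquad S_j=\int_{-1}^1|\rho(s)|^j\,ds.
\]
With $\II_m$ denoting the multiple Wiener integral,
\[
J_m:=\int H_m(X_x)\,dx=\frac{\II_m(K_m)}{\sqrt{m!}},\qquad K_m=\int e_x^{\otimes m}\,dx.
\]
Thus $EJ_m^2=\|K_m\|^2=V_m$ and $v:=\Var I(f,h)=\sum_{m\ge1}a_m^2V_m$.

Let $A$ be the operator on $L^2[0,1]$ with kernel $\rho(x-y)$, and let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be its eigenvalues. Then $\sum\lambda_i=1$, $V:=V_2=\sum\lambda_i^2$ and $\kappa=\tau/V^{3/2}$, where $\tau=\sum\lambda_i^3$. Consequently
\begin{equation}\label{eig}
V^2\le\tau,\qquad V^{1/2}\le\kappa,\qquad(\lambda_1/\sqrt V)^3\le\kappa\le\lambda_1/\sqrt V\le1.
\end{equation}

The first lemma is a form of Wiener's inequality for positive definite functions. It shows that, for even powers, the first hypothesis of \cite[Theorem 1.3]{MR} is automatically satisfied.

\begin{lemma}\label{lem-w}
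For even $j$ and $x\in[0,1]$, \ $V_j/4\le s_j(x)\le S_j\le3V_j$.
\end{lemma}

\Proof The middle inequality is clear. Since $\rho^j\ge0$,
\[
S_j\le\sum_{k=-1}^1\int_0^1\!\!\int_k^{k+1}\rho^j(x-y)\,dy\,dx.
\]
Each term is the covariance of two random variables with variance $V_j$, so it is at most $V_j$. Finally, splitting $J_j$ into two halves,
\[
V_j\le4\Var\int_0^{1/2}H_j(X_x)\,dx\le4\int_0^{1/2}\rho^j(s)\,ds\le4s_j(x).
\]
\qed

For a symmetric $L\in\HH^{\otimes m}$ and $1\le r<m$, let $\|L\|_{(r)}$ be the norm of $L$ as an operator from $\HH^{\otimes r}$ to $\HH^{\otimes(m-r)}$. The squared norm of the contraction $L\otimes_rL$ is the sum of the fourth powers of the singular values of this operator. Hence
\begin{equation}\label{sv}
\|L\|_{(r)}^4\le\|L\otimes_rL\|^2\le\|L\|_{(r)}^2\|L\|^2.
\end{equation}
Write $\rho_{ij}=\rho(x_i-x_j)$. Use $|\rho_{12}|^r|\rho_{13}|^{m-r}\le\frac rm|\rho_{12}|^m+\frac{m-r}m|\rho_{13}|^m$ and integrate one variable at a time to get
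\begin{equation}\label{contr}
\|K_m\otimes_rK_m\|^2=\int_{[0,1]^4}\rho_{12}^r\rho_{34}^r\rho_{13}^{m-r}\rho_{24}^{m-r}\le S_mS_rS_{m-r}.
\end{equation}

The next lemma is a special case of the moment estimates of Lata{\l}a \cite{L} and of Adamczak and Wolff \cite{AW}. It has a short proof, which we include.

\begin{lemma}\label{lem-mom}
Let $Y=\sum_{m=1}^d\II_m(L_m)$, with $L_m$ symmetric. There is a $c_d>0$ such that $\|Y\|_p\ge c_d\,p\,\|L_m\|_{(r)}$ for all $p\ge2$ and $1\le r<m\le d$.
\end{lemma}

\Proof All constants here depend only on $d$. The Ornstein--Uhlenbeck semigroup $P_t$ is a contraction on $L^p$, and $\II_m(L_m)$ is a fixed linear combination of $P_1Y,\ldots,P_dY$. So we may assume that $Y=\II_m(L)$.

Let $W'$ be an independent copy of $W$, with integrals $\II'$, and put $Y_r=(\II_r\otimes\II'_{m-r})(L)$. The integral of $L$ with respect to $W\cos\theta+W'\sin\theta$ has the law of $Y$ and equals $\sum_r\binom mr\cos^r\theta\sin^{m-r}\theta\,Y_r$. The coefficients are linearly independent functions of $\theta$. Therefore $\|Y_r\|_p\le C\|Y\|_p$. Given $W$, the variable $Y_{m-1}$ is mean zero Gaussian, so $\|Y_{m-1}\|_p\ge\|\eta\|_p\|Y_{m-1}\|_2$. This shows that
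\begin{equation}\label{sqrtp}
\|\II_m(L)\|_p\ge c\sqrt p\,\|L\|,\qquad1\le m\le d.
\end{equation}
Apply \eqref{sqrtp} to $Y_r$ conditionally on $W'$, and then once more. For every symmetric unit vector $u\in\HH^{\otimes r}$ we get
\[
\|Y_r\|_p\ge c\sqrt p\,\|\II'_{m-r}(L\otimes_ru)\|_p\ge c^2p\,\|L\otimes_ru\|.
\]
\qed

We can now give a criterion that does not require symmetry. For general results on limits of finite sums of chaoses see \cite{HMP,A}.

\begin{theorem}\label{th-gen}
Let $f\in L^2(d\mu)$. Suppose that $a_q\ne0$ for some even $q\ge2$, and take the smallest such $q$. Assume \eqref{lln}. Then \eqref{clt} holds if and only if
\begin{equation}\label{gen}
\|K_m\|_{(r)}^2=o(v)\quad\text{for all $1\le r<m\le q$ such that $a_m\ne0$}.
\end{equation}
\end{theorem}

\Proof By Lemma \ref{lem-w}, $S_q\le3v/a_q^2\to0$. H\"older's inequality and $|\rho|\le1$ give $S_j\le2S_q^{\min(j/q,1)}$. Therefore, by \eqref{contr},
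\begin{equation}\label{high}
\|K_m\otimes_rK_m\|^2\le CS_q^{2+1/q}=o(v^2),\qquad m>q,\quad1\le r<m.
\end{equation}
Also, for $M\ge q$ and all $h$,
\begin{equation}\label{tail}
v^{-1}\sum_{m>M}a_m^2V_m\le a_q^{-2}\sum_{m>M}a_m^2.
\end{equation}
Every sequence $h_n\to0$ has a subsequence along which $a_m^2V_m/v\to\beta_m$ for all $m$, and it suffices to work along such subsequences. By \eqref{tail}, $\sum\beta_m=1$.

We use the theorem of Nualart and Peccati \cite{NuP} and Peccati and Tudor \cite{PT}: finitely many multiple integrals of distinct orders, whose variances converge and whose contractions $L\otimes_rL$, $1\le r<m$, all tend to zero, converge jointly to independent normal random variables.

If \eqref{gen} holds, then by \eqref{sv} and \eqref{high} this applies to any finite collection of the $a_mJ_m/\sqrt v$. Together with \eqref{tail} it gives \eqref{clt}.

Conversely, assume \eqref{clt} and write $Z_h(f)=Z'+Z''$, where $Z'=v^{-1/2}\sum_{m=1}^qa_mJ_m$. By \eqref{high} and \eqref{tail}, $Z''$ has a mean zero normal limit with variance at most one. Thus every limit in law of $Z'$ is the difference of two such normal variables, possibly dependent, and has $L^p$ norm at most $2\sqrt p$. By hypercontractivity $Z'$ is bounded in every $L^p$, so $\limsup\|Z'\|_p\le2\sqrt p$. Lemma \ref{lem-mom} now gives
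\[
c_q\,p\,\limsup\frac{|a_m|\,\|K_m\|_{(r)}}{\sqrt{m!\,v}}\le2\sqrt p.
\]
Letting $p\to\infty$ we get \eqref{gen}.\qed

\noindent{\bf Proof of Theorem \ref{th-iff}}\quad Let $q=2k_0$, so that $v\approx V_q$. Each of \eqref{c1} and \eqref{c2} implies $V\to0$, by \eqref{eig} in the first case and because $|\rho|\le1$ in the second. Hence each implies \eqref{lln}. By Theorem \ref{th-gen} it remains to show that they are equivalent to
\begin{equation}\label{red}
\|K_q\|_{(r)}^2=o(V_q),\qquad1\le r<q.
\end{equation}
When $q=2$ this follows from \eqref{eig}, since $\|K_2\|_{(1)}=\lambda_1$.

Let $q\ge4$. If \eqref{c2} holds, then $S_2=o(S_q^{2/q})$ by Lemma \ref{lem-w}. H\"older's inequality then gives $S_j=o(S_q^{j/q})$ for all $1\le j<q$, and \eqref{red} follows from \eqref{sv} and \eqref{contr}. For the converse, test $K_q$ against $K_2\otimes K_{q-2}$. By Lemma \ref{lem-w} and Jensen's inequality,
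\[
\|K_q\|_{(2)}\ge\frac{\int s_2(x)s_{q-2}(x)\,dx}{\sqrt{V_2V_{q-2}}}\ge\frac{\sqrt{V_2V_{q-2}}}{16}\ge\frac{V_2^{q/4}}{16}.
\]
So \eqref{red} implies $V_2^{q/2}=o(V_q)$, which is \eqref{c2}.

Finally, suppose $f$ is bounded on one side and $v$ is bounded away from zero along a sequence. Then $Z_h(f)$ is uniformly bounded on that side along the sequence, and \eqref{clt} fails.\qed

\section{Proof of the upper bound in Theorem \ref{th-rate}}\label{sec-up}

We use the Malliavin derivative $D$, its adjoint $\delta$, and the Sobolev norms $\|\cdot\|_{k,4}$, both on Wiener space and for functions on $(R^1,\mu)$; see \cite{N}. Put $\partial_xY=\la DY,e_x\ra$. We say that a function has rank at least $k$ if it is orthogonal to $H_0,\ldots,H_{k-1}$.

As in \cite{NZ}, define the shift $T$ by $TH_0=0$ and $TH_m=H_{m-1}/\sqrt m$. If $\psi$ has rank at least $k$, then $\psi(X_x)=\delta^k(T^k\psi(X_x)e_x^{\otimes k})$. We need two consequences of Meyer's inequalities, \cite[Section 1.5]{N} and \cite[Section 2.1]{NNP}:
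\begin{equation}\label{meyer}
\|\delta^2u\|_{k,4}\le C_k\|u\|_{k+2,4},\qquad\|T\psi\|_{k+1,4}\le C_k\|\psi\|_{k,4},\qquad k\ge0.
\end{equation}
By Lemma \ref{lem-w}, for any function $u$ with values in a Hilbert space,
\begin{equation}\label{schur}
\Big\|\int e_x\otimes e_x\otimes u(x)\,dx\Big\|^2=\iint\rho^2(x-y)\la u(x),u(y)\ra\le3V\int\|u(x)\|^2dx.
\end{equation}
Set
\[
\bar e_x=\int\rho(x-y)e_y\,dy,\quad\ell_x=\|\bar e_x\|+V,\quad B_x\psi=\int\rho(x-y)\psi(X_y)\,dy.
\]
Then $\int\|\bar e_x\|^2dx=\tau$ and, by \eqref{eig}, $\int\ell_x^2\,dx\le4\tau$.

The first estimate follows the method of Nourdin and Nualart \cite{NN}.

\begin{lemma}\label{lem-nn}
Let $\psi$ be a polynomial and let $k=0$ or $1$. If $\psi$ has rank at least two and $w\in L^2[0,1]$, then
\begin{equation}\label{nn}
\Big\|\int w(y)\psi(X_y)\,dy\Big\|_{k,4}\le C\sqrt V\,\|w\|_2\|\psi\|_{k,4}.
\end{equation}
If $\psi$ has rank at least one, then $\|B_x\psi\|_{k,4}\le C\ell_x\|\psi\|_{k,4}$.
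\end{lemma}

\Proof The integral in \eqref{nn} is $\delta^2u$, where $u=\int w(y)T^2\psi(X_y)e_y^{\otimes2}dy$. By \eqref{schur},
\[
\|D^ju\|^2\le3V\int w^2(y)\big((T^2\psi)^{(j)}(X_y)\big)^2dy.
\]
Minkowski's inequality and \eqref{meyer} give \eqref{nn}. For the second statement, the linear part of $\psi$ contributes a multiple of $W(\bar e_x)$. To the rest apply \eqref{nn} with $w(y)=\rho(x-y)$, for which $\|w\|_2^2\le3V$.\qed

The main estimate concerns the symmetric bilinear expression
\[
\Gamma[\theta,\gamma]=\iint\rho(x-y)\theta(X_x)\gamma(X_y)\,dx\,dy.
\]
It involves no derivatives of $\theta$. The device used in \eqref{move} to transfer derivatives to the smoother factor comes from \cite{NNP}.

\begin{lemma}\label{lem-main}
Let $\theta$ and $\gamma$ be polynomials of rank at least two and at least one respectively, with $\|\theta\|_4\le1$ and $\|\gamma\|_{2,4}\le1$. Then
\[
\Gamma[\theta,\gamma]-E\Gamma[\theta,\gamma]=\int w(x)X_x\,dx+R,
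\]
where $w$ is not random, $|w(x)|\le C\ell_x$ and $ER^2\le CV\tau$.
\end{lemma}

\Proof Write $\Gamma=\Gamma[\theta,\gamma]$, $B_x=B_x\gamma$ and $\theta_x=\theta(X_x)$, and similarly for other functions. By Lemma \ref{lem-nn} and $\partial_x^2B_x=\int\rho^3(x-y)\gamma''_y\,dy$,
\begin{equation}\label{Bs}
\|B_x\|_4+\|DB_x\|_4+\|\partial_x^2B_x\|_4+\|B_x\theta\|_4\le C\ell_x.
\end{equation}
The first chaos component of $\Gamma$ is $W(ED\Gamma)=\int w(x)X_x\,dx$, where
\[
w(x)=E(\theta'_xB_x)+E(\gamma'_x\,B_x\theta)=E\big(\theta_x(X_xB_x-\partial_xB_x)\big)+E(\gamma'_x\,B_x\theta).
\]
By \eqref{Bs}, $|w(x)|\le C\ell_x$. Let $R$ be the sum of the components of order at least two.

For a Hilbert space valued $Y$ with chaos components $Y_m$, put $\tb Y\tb^2=\sum_m(m+1)^{-2}E\|Y_m\|^2$. This is a Hilbert norm, dominated by $\|Y\|_2$. Recall that $E\|DY_m\|^2=mE\|Y_m\|^2$ and $E\|\delta Y_m\|^2\le(m+1)E\|Y_m\|^2$. It follows that
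\begin{equation}\label{neg}
\tb\partial_xY\tb\le\|Y\|_2,\qquad\tb\partial_x^2Y\tb\le\sqrt2\|Y\|_2,\qquad\tb\delta Y\tb\le\|Y\|_2,
\end{equation}
and that $\|R\|_2\le\tb D^2\Gamma\tb$. Now $D^2\Gamma$ is the sum of
\[
\Gamma_1=\int\theta''_xB_x\,e_x^{\otimes2}dx,\quad
\Gamma_2=\int\gamma''_x\,(B_x\theta)\,e_x^{\otimes2}dx,\quad
\Gamma_3=\int\theta'_x\,e_x\otimes DB_x\,dx
\]
and the transpose of $\Gamma_3$. We show that $\tb\Gamma_i\tb^2\le CV\tau$ for each $i$.

For $\Gamma_2$ this is immediate from \eqref{schur} and \eqref{Bs}. For $\Gamma_1$ use
\begin{equation}\label{move}
\theta''_xB_x=\partial_x^2(\theta_xB_x)-2\partial_x(\theta_x\partial_xB_x)+\theta_x\partial_x^2B_x.
\end{equation}
By \eqref{neg} and \eqref{Bs}, $\tb\theta''_xB_x\tb\le C\ell_x$. Then apply \eqref{schur} with the norm $\tb\cdot\tb$.

For $\Gamma_3$, note that $\theta'$ has mean zero, so that $\theta'_x=\delta(\phi_xe_x)$ with $\phi=T(\theta')$. Checking on Hermite polynomials, $\phi=(T\theta)'+T^2\theta$. Hence $\|\phi\|_4\le C$ by \eqref{meyer}. The product rule $Y\delta(u)=\delta(u\otimes Y)+\la DY,u\ra$ gives
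\[
\Gamma_3=\delta\Big(\int\phi_x\,e_x\otimes e_x\otimes DB_x\,dx\Big)+\iint\rho^2(x-y)\,\phi_x\gamma''_y\,e_x\otimes e_y\,dx\,dy.
\]
The first term has $\tb\cdot\tb^2\le CV\tau$, by \eqref{neg}, \eqref{schur} and \eqref{Bs}. The squared $L^2$ norm of the second is at most
\[
C\int_{[0,1]^4}\rho_{12}^2\rho_{34}^2|\rho_{13}\rho_{24}|\le C\int_{[0,1]^4}\rho_{12}^2\rho_{34}^2(\rho_{13}^2+\rho_{24}^2)\le CV^3\le CV\tau.
\]
\qed

\noindent{\bf Proof of \eqref{upper}}\quad First let $f$ be a polynomial. The constants below depend only on upper bounds for $\|f\|_{1,4}$ and $1/|a_2|$. In particular $v\approx V$. Write $f=a_0+a_2H_2+g$, where $g$ has rank at least three. Then $Z=Z_h(f)=\delta(u)$, with $u=v^{-1/2}\int Tf(X_y)e_y\,dy$, and
\[
v\la DZ,u\ra=\Gamma[f',Tf]=a_2^2\,\Gamma[H_1,H_1]+\Gamma[g',Tf]+\sqrt2\,a_2\,\Gamma[Tg,H_1].
\]
By \eqref{meyer}, Lemma \ref{lem-main} applies to constant multiples of the last two terms. Since $E\la DZ,u\ra=1$, we obtain
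\begin{equation}\label{Delta}
\Delta:=\la DZ,u\ra-1=\Lambda_1+\Lambda_2+R_0,\qquad\|R_0\|_2\le C\sqrt{\tau/V}\le C\kappa.
\end{equation}
Here $\Lambda_1$ is in the first chaos, $\Lambda_2=a_2^2(\Gamma[H_1,H_1]-V)/v$ is in the second, and the last inequality uses $V^2\le\tau$.

For $j=1,2$ we have $D\Lambda_j=v^{-1}\int w_j(x)e_x\,dx$ with $\|w_j(x)\|_4\le C\ell_x$; for $j=2$, $w_2(x)=2a_2^2W(\bar e_x)$. Therefore, since $\lambda_1\le\sqrt V$,
\begin{equation}\label{L2}
E\Lambda_j^2\le E\|D\Lambda_j\|^2\le v^{-2}\lambda_1\int Ew_j^2(x)\,dx\le C\kappa.
\end{equation}
Furthermore, $\la D\Lambda_j,u\ra=v^{-3/2}\int w_j(x)B_x(Tf)\,dx$, and $\la D\Lambda_j,DZ\ra$ is the same expression with $f'$ in place of $Tf$. Both $Tf$ and $f'$ have mean zero, so Lemma \ref{lem-nn} gives
\begin{equation}\label{second}
\|\la D\Lambda_j,u\ra\|_2+\|\la D\Lambda_j,DZ\ra\|_2\le Cv^{-3/2}\int\ell_x^2\,dx\le C\kappa.
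\end{equation}

We now apply Stein's equation twice, as in \cite{NP,NZ}. For bounded continuous $\psi$ there is a $\varphi\in C^1$ with $\varphi'(x)-x\varphi(x)=\psi(x)-E\psi(\eta)$ and $\|\varphi\|_\infty,\|\varphi'\|_\infty\le4\|\psi\|_\infty$; see \cite[Section 2.2]{NNP}. Let $\|\psi\|_\infty\le1$. Since $Z=\delta(u)$,
\[
E\psi(Z)-E\psi(\eta)=-E\varphi'(Z)\Delta=-\sum_{j=1}^2E\varphi'(Z)\Lambda_j+O(\kappa).
\]
Let $\chi$ be the solution of Stein's equation with $\varphi'$ in place of $\psi$. Since $E\Lambda_j=0$,
\[
E\varphi'(Z)\Lambda_j=E(\chi'(Z)-Z\chi(Z))\Lambda_j=-E\chi'(Z)\Delta\Lambda_j-E\chi(Z)\la D\Lambda_j,u\ra.
\]
By \eqref{Delta}--\eqref{second} and $\kappa\le1$, this is $O(\kappa)$. Thus $|E\psi(Z)-E\psi(\eta)|\le C\kappa$.

A general $f$ is the limit in $\|\cdot\|_{1,4}$ of polynomials with $a_1=0$. For fixed $h$ the corresponding variables $Z$ converge in $L^4$, so the last inequality holds for $f$. Taking the supremum over $\psi$ gives \eqref{upper}.\qed

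\section{Convex \boldmath{$f$}}\label{sec-convex}

The lower bound has two parts. We first bound the third moment in terms of the distance to the normal law, and then use convexity to bound the third moment from below.

\begin{lemma}\label{lem-sin}
Under the hypotheses of \eqref{upper}, $Z=Z_h(f)$ satisfies $|EZ^3|\le C\kappa$ and
\begin{equation}\label{sin}
|EZ^3|\le C\big(t^{-3}|E\sin tZ|+t\kappa\big),\qquad0<t\le1,
\end{equation}
where $C$ depends only on $f$.
\end{lemma}

\Proof By the approximation above we may take $f$ to be a polynomial. We have $EZ^3=2EZ\Delta$, and $\|Z\|_4\le C$ by \eqref{nn}. Since $j\Lambda_j=\delta D\Lambda_j$, for Lipschitz $\psi\in C^1$
\[
E\psi(Z)\Lambda_j=j^{-1}E\psi'(Z)\la DZ,D\Lambda_j\ra.
\]
With $\psi(z)=z$, \eqref{Delta} and \eqref{second} give $|EZ^3|\le C\kappa$. Next take $\psi(z)=\sin tz-tz$, for which $|\psi(z)|\le t^2z^2$ and $|\psi'(z)|\le t^2|z|$. The same estimates give $|E\psi(Z)\Delta|\le Ct^2\kappa$. Hence $y(t)=E\sin tZ$ satisfies
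\[
y'(t)=EZ\cos tZ=-tE(1+\Delta)\sin tZ=-ty(t)-\tfrac12t^2EZ^3+O(t^3\kappa).
\]
Multiplying by $e^{t^2/2}$ and integrating from zero we get \eqref{sin}.\qed

A convex function of a Gaussian vector has nonnegative third cumulant. This follows from the convexity theorem of Chen \cite{C}; see also Panchenko \cite{P}. The next lemma is a quantitative version for our functionals. The identity \eqref{third} was suggested by the stochastic control formula used in \cite{C}.

\begin{lemma}\label{lem-third}
Let $f$ be convex and not affine, with $f,f'\in L^4(d\mu)$, and let $F=I(f,h)-Ef(\eta)$. Then $EF^3\ge c\,\tau$, where $c>0$ depends only on $f$.
\end{lemma}

\Proof Let $W_s$, $0\le s\le1$, be a cylindrical Brownian motion on $\HH$ with $W_1=W$. Put $X_x(s)=W_s(e_x)$, $f_s(z)=Ef(z+\sqrt{1-s}\,\eta)$ and
\[
\alpha_s=\int f_s'(X_y(s))e_y\,dy,\qquad U_x=\int_0^1\la\alpha_s,e_x\ra\,ds.
\]
We claim that when $\|f\|_{2,4}<\infty$
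\begin{equation}\label{third}
EF^3=3\int E\big(f''(X_x)U_x^2\big)\,dx.
\end{equation}
Both sides are continuous in $\|\cdot\|_{2,4}$, so it suffices to consider polynomials. The martingale $M_s=\int_0^s\la\alpha_t,dW_t\ra$ has $M_1=F$, and by It\^o's formula $EF^3=3\int_0^1E(M_s\|\alpha_s\|^2)\,ds$. The variable $\|\alpha_s\|^2$ is a function of $W_s$ with gradient $2\int f_s''(X_x(s))\la\alpha_s,e_x\ra e_x\,dx$. By the duality between $D$ and the It\^o integral,
\[
E(M_s\|\alpha_s\|^2)=2\int E\Big(f_s''(X_x(s))\la\alpha_s,e_x\ra\int_0^s\la\alpha_t,e_x\ra\,dt\Big)dx.
\]
Since $f_s''(X_x(s))$ is a martingale we may replace it by $f''(X_x)$. Integration in $s$ then gives \eqref{third}.

Choose $z_0>0$ with $f(z_0)+f(-z_0)>2f(0)$. The functions $P_\epsilon f$ are smooth and convex, have finite $\|\cdot\|_{2,4}$ norm, and converge to $f$ pointwise and in $L^4(d\mu)$. In particular $\int_{-z_0}^{z_0}(P_\epsilon f)''$ is bounded away from zero as $\epsilon\to0$. It therefore suffices to prove the lemma for these smooth functions, with constants that depend only on $z_0$, a lower bound for $\int_{-z_0}^{z_0}f''$ and an upper bound for $\|f\|_2$.

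Let $\Psi(r,z)=Ef''(rz+\sqrt{1-r^2}\,\eta)$. For $|r|\le1/2$ and $|z|\le z_0$,
\begin{equation}\label{Psi}
\Psi(r,z)\ge c,\qquad|\partial\Psi(r,z)/\partial r|\le C.
\end{equation}
The first bound holds because $f''\ge0$ and the $N(rz,1-r^2)$ density is bounded below on $[-z_0,z_0]$. For the second, move all the derivatives onto this density and use the Schwarz inequality in $L^2(d\mu)$.

For a unit vector $\omega\in\HH$ let $\zeta=2W_{1/4}(\omega)-W_{1/2}(\omega)$. Then $\zeta$ is independent of $W_1$, $E\zeta^2=1/2$, and $E(\zeta X_y(s))=\beta(s)\la e_y,\omega\ra$, where $\beta(s)=\min(s,\frac12-s)^+$. Given $X_x=z$, the variable $X_y(s)$ is $N(s\rho z,s-s^2\rho^2)$, with $\rho=\rho(x-y)$. Gaussian integration by parts under the conditional law gives
\[
E(U_x\zeta\mid X_x=z)=\la\omega,d\ra,\qquad d=\int\rho(x-y)\,k(\rho(x-y),z)\,e_y\,dy,
\]
where $k(r,z)=\int_0^{1/2}\beta(s)\Psi(sr,z)\,ds$. Let $|z|\le z_0$. By \eqref{Psi}, $k(r,z)\ge c$ and $|k(r,z)-k(0,z)|\le C|r|$ for $|r|\le1$. Consequently
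\[
\|d\|\ge\la d,e_x\ra\ge c\,s_2(x),\qquad\|d-k(0,z)\bar e_x\|\le Cs_2(x).
\]
Together these imply $\|\bar e_x\|\le C\|d\|$. Taking $\omega=d/\|d\|$ and using the Schwarz inequality,
\[
E(U_x^2\mid X_x=z)\ge2\|d\|^2\ge c\|\bar e_x\|^2,\qquad|z|\le z_0.
\]
Substitute this in \eqref{third} and use $f''\ge0$ and $\int\|\bar e_x\|^2dx=\tau$.\qed

\noindent{\bf Proof of \eqref{two}}\quad Since $v\approx V$, Lemmas \ref{lem-sin} and \ref{lem-third} give $c\kappa\le EZ^3\le C\kappa$. Fix $t$ so small that the last term in \eqref{sin} is at most $c\kappa/2$. Since $|E\sin tZ|\le2d_{TV}(Z,\eta)$, we get $\kappa\le Cd_{TV}(Z,\eta)$. The reverse inequality is \eqref{upper}.\qed

\begin{remark}\label{rem-sum}{\rm
In Sections \ref{sec-up} and \ref{sec-convex} we use only that $dx$ is a probability measure and that $\sup_xs_2(x)\le3V$. For a stationary sequence, and the uniform measure on $\{1,\ldots,n\}$, this inequality is proved as in Lemma \ref{lem-w}. Thus Theorem \ref{th-rate} holds for $Z_n$, with
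\[
\kappa=\operatorname{tr}\Sigma^3/(\operatorname{tr}\Sigma^2)^{3/2},\qquad\Sigma=(\rho(i-j))_{i,j\le n}.
\]
We have $\operatorname{tr}\Sigma^2\ge n$, and Young's inequality gives $\operatorname{tr}\Sigma^3\le n(\sum_{|k|<n}|\rho(k)|^{3/2})^2$. This proves \eqref{young}. For fractional Gaussian noise with $1/2<H<3/4$ we have $V\approx1/n$ and $\lambda_1\ge V_1=n^{2H-2}$. So \eqref{eig} gives $\kappa\ge c\max(n^{-1/2},n^{6H-9/2})$, which matches \eqref{young} when $H\ne2/3$.}
\end{remark}

\section{Proof of \eqref{spec} and Table 1}\label{sec-table}

\begin{lemma}\label{lem-spec}
Let $A$ be the operator on $L^2[a,b]$ with kernel $\rho_h(x-y)$. Then $\operatorname{tr}A^j\approx\sum_np_n^j$ for $j=2,3$, with constants depending only on $b-a$. In particular \eqref{spec} holds.
\end{lemma}

\Proof Changing the length of the intervals that define $p_n$, or translating them, changes $\sum p_n^j$ by a bounded factor. After rescaling we may therefore take $[a,b]=[0,1]$ and $p_n=\nu_h([2\pi n-\pi,2\pi n+\pi))$.

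Let $\phi(\xi)=\int_0^1e^{i\xi x}dx$. For the orthonormal basis $u_n(x)=e^{2\pi inx}$,
\[
\la Au_n,u_n\ra=\int|\phi(\xi-2\pi n)|^2\,\nu_h(d\xi)\ge4p_n/\pi^2.
\]
By Jensen's inequality $\operatorname{tr}A^j\ge\sum_n\la Au_n,u_n\ra^j$, which gives the lower bound.

For the upper bound put $d_n=1/(1+|n|)$. Insert the spectral representation of $\rho_h$ in the integral for $\operatorname{tr}A^3$ and use $|\phi(\xi)|\le C/(1+|\xi|)$ to get
\[
\operatorname{tr}A^3\le C\sum_{l,m,n}p_lp_mp_n\,d_{l-m}d_{m-n}d_{n-l}\le C\sum_np_n^3\sum_{l,m}d_ld_md_{l+m}.
\]
The last sum is finite by Young's inequality, since $d\in\ell^{3/2}$. In the same way $\operatorname{tr}A^2\le C\sum_np_n^2\sum_ld_l^2$.\qed

\noindent{\bf Derivation of the entries in Table 1:}\quad For 1), let $\sigma^2$ be concave on $[0,4\epsilon]$ and let $h<\epsilon$. By Lemma \ref{lem-spec} we may take $b-a=\epsilon$. Concavity gives $\rho_h\le0$ on $[h,3\epsilon]$, and positive definiteness gives $\int_0^{3\epsilon}(3\epsilon-s)\rho_h(s)\,ds\ge0$. Hence $2\int_h^\epsilon|\rho_h|\le3\int_0^h|\rho_h|$. (A similar estimate appears in \cite[Section 3]{MR}.) By the Schwarz inequality and Lemma \ref{lem-w}, the largest eigenvalue of $A$ is at most
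\[
2\int_0^\epsilon|\rho_h(s)|\,ds\le5\int_0^h|\rho_h(s)|\,ds\le Ch^{1/2}\|\rho_h\|_2.
\]
Now use \eqref{eig}.

For the other entries, note that if $\sigma^2(h)=\int(1-\cos\xi h)\,\nu(d\xi)$ with $\nu$ symmetric, then
\[
\nu_h(d\xi)=\sigma^{-2}(h)(1-\cos\xi h)\,\nu(d\xi).
\]
When $\sigma^2(h)=h^r$, $0<r<2$, the measure $\nu$ is a multiple of $|\xi|^{-1-r}d\xi$. Thus $p_n\approx h^{2-r}(1+|n|)^{1-r}$ for $|n|\le1/h$, and $p_n\le Ch^{-r}|n|^{-1-r}$ otherwise. It follows that
\[
\sum_np_n^j\approx h^{j(2-r)}\sum_{1\le n\le1/h}n^{j(1-r)},\qquad j=2,3.
\]
This and \eqref{spec} give 2)--6), except for $r=2$, when $\rho_h\equiv1$. (At $r=4/3$ a bound of the form \eqref{young} would give $(\log1/h)^2$ in place of $\log1/h$. Young's inequality loses a logarithm there.)

In 7), $\nu_h$ has atoms at $\pm2^j$ of mass proportional to $w_j=4^{-j}(1-\cos2^jh)$. We have $w_j\approx h^2$ when $2^j\le1/h$, and always $w_j\le2\cdot4^{-j}$. So $\sum_jw_j^k\approx h^{2k}\log1/h$ for $k=1,2,3$, and \eqref{spec} gives the entry.

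In 8), $G$ is the sum of a Brownian motion and an independent process with increments variance $O(h^{3/2})$. Therefore, uniformly in $s$,
\begin{equation}\label{ex8}
\rho_h(s)=(1-|s|/h)^++O(h^{1/2}).
\end{equation}
By Lemma \ref{lem-spec}, $\sum p_n^2\approx\|\rho_h\|_2^2\le Ch$. On the other hand, if $1<2^jh\le2$, the atom of $\nu_h$ at $2^j$ has mass at least $ch^{1/2}$. By \eqref{spec}, $\kappa_h\approx1$.\qed

\begin{remark}\label{rem-ex}{\rm
In 8), \eqref{ex8} gives $\|\rho_h\|_4\ge ch^{1/4}$ and $\|\rho_h\|_2\le Ch^{1/2}$. Thus \eqref{clt} holds for every symmetric $f$ with $k_0\ge2$ and fails for every one with $k_0=1$. In 7) the opposite happens. Take $b-a=2\pi$. Since $\rho_h$ is a lacunary cosine series, $\|\rho_h\|_q\le C_q\|\rho_h\|_2$ for all $q<\infty$ \cite[Section V.8]{Z}. Also $\|\rho_h\|_2\to0$, so \eqref{lln} holds. By Theorem \ref{th-iff}, \eqref{clt} holds for every symmetric $f$ with $k_0=1$ and fails for every one with $k_0\ge2$. In particular, raising the Hermite rank can destroy the CLT, which never happens for the powers $h^r$.}
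\end{remark}

\end{document}
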